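\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\ze}{\zeta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\hf}{\frac12}
\newcommand{\no}{\noindent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rank}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

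\begin{document}

\title[Global solutions of the tt* equations]{Global solutions of the tt* equations with arbitrary Stokes matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guest, Its and Lin determined the Stokes data for which the Riemann-Hilbert problem of the tt*-Toda equations is solvable on the whole half-line. We treat the same question without the Toda symmetry, in any rank and for any distinct critical values. The problem is solvable on the half-line if and only if the reflection local system with Gram matrix $S+S^t$ carries a variation of Hodge structure. From this we prove the converse of a theorem of Hertling and Sabbah: the condition $S+S^t\ge0$ is necessary and sufficient for every $S$ when the critical values are generic, and for almost every $S$ when they are arbitrary. In rank three we find all the exceptions. They come from hyperbolic cone metrics on the sphere.
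\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The tt* equations of Cecotti and Vafa (\cite{CV1},\cite{CV2}) govern the metric on the vacua of a two-dimensional supersymmetric field theory. For a massive theory with distinct critical values $u_1,\dots,u_n$, the dependence on the scale $x>0$ is given by
\begin{equation}\label{tt}
(xH_xH^{-1})_x=4x\,[HUH^{-1},\bar U],\qquad H=H^*>0,\quad H^tH=I,
\end{equation}
where $U=\diag(u_1,\dots,u_n)$. Dubrovin \cite{Du} showed that this is an isomonodromy equation, and that a real unipotent triangular matrix $S$ (the Stokes matrix) determines a solution for large $x$ through a Riemann-Hilbert problem. We call the pair $(u,S)$ {\em global} if this solution is smooth on all of $(0,\infty)$. A field theory must give a global pair, so one would like to know which pairs are global.

Two conditions on $S$, both going back to Cecotti and Vafa, have been studied:

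\smallskip
(*) $S+S^t$ is positive semidefinite;

(**) the eigenvalues of $SS^{-t}$ lie on the unit circle.
\smallskip

\no Condition (**) is necessary. Condition (*) is sufficient, by Theorem 5.9 of Hertling and Sabbah \cite{HSa}, which settled Conjecture 10.2 of \cite{HSe}. For $n=2$ the two conditions agree, and one recovers the solutions of \cite{MTW}. For the tt*-Toda equations the $u_j$ are the vertices of a regular polygon and $S$ has a cyclic symmetry. In this case Guest, Its and Lin proved that (**) is sufficient, first for small $n$ (Theorem 5.6 of \cite{GIL2}) and then for all $n$ in \cite{GIL}; see also \cite{Mo1}. As far as we know, no necessary and sufficient condition on $S$ has been given beyond the Toda case (cf.\ section 7 of \cite{Gu}).

The purpose of this article is to give such a condition for arbitrary $n$, $u$ and $S$. The matrix $S+S^t$ is the Gram matrix of vectors $\de_1,\dots,\de_n$ which span a nondegenerate quadratic space. Let $\cL$ be the local system on $\C-\{u_1,\dots,u_n\}$ whose monodromy at $u_j$ is the reflection in $\de_j$. We shall prove (Theorem \ref{main}) that {\em $(u,S)$ is global if and only if $\cL$ carries a polarized complex variation of Hodge structure.} This criterion has two concrete applications.

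\smallskip
\no{\em Necessity of positivity: }
If (*) fails, then the $u$ for which $(u,S)$ is global lie in a proper analytic subset. In particular, $(u,S)$ is global for all $u$ if and only if (*) holds. On the other hand, for every fixed $u$, the region of global Stokes matrices is the convex set (*) together with a set of measure zero, and its interior is exactly the region $S+S^t>0$ (Theorem \ref{generic}). Thus (**) is far from sufficient in general, and the large region found in \cite{GIL2} is an exceptional phenomenon.

\smallskip
\no{\em Rank three: }
For $n=3$ and every $u$ we determine the exceptional set (Theorem \ref{three}). Up to signs it is a one-parameter family. The entries of $S$ are $2\cosh$ of the distances between the developed cone points of a hyperbolic metric on the sphere with angles $\pi,\pi,\pi,\gamma$ at $u_1,u_2,u_3,\infty$. So already in rank three the question contains a uniformization problem.

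\smallskip
Let us explain the relation with earlier work on Fourier-Laplace transforms. The passage from $S$ to $\cL$ is classical (\cite{BJL},\cite{CV2}). Sabbah \cite{Sa} proved that the Fourier-Laplace transform of a variation of Hodge structure is a pure polarized twistor structure. This is the substance of the sufficiency half of our criterion, and \cite{HSa} rests on its unitary case. Mochizuki \cite{Mo2} proved an equivalence between rescalable integrable mixed twistor $D$-modules and exponential Hodge modules. The necessity half is a concrete counterpart of that equivalence, and could presumably be extracted from it. Our proofs of both halves use neither theory; they work directly with the Riemann-Hilbert problem, as in \cite{GIL2}. Theorems \ref{generic} and \ref{three} appear to be new. The idea of playing the positivity of a Hodge bundle against isomonodromic deformation is taken from Landesman and Litt \cite{LL}, whose theorems require the rank to be small compared with the genus and so do not apply here.

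In section \ref{data} we describe $\cL$ and state the results from Hodge theory that we use. Section \ref{rh} contains the Riemann-Hilbert problem and an integral transform which links it to $\cL$. Sufficiency is proved in section \ref{vanishing}, necessity in section \ref{necessity}, and the applications in section \ref{criteria}. An estimate at $x=0$ is proved in the Appendix.

\section{The monodromy data}\label{data}

\subsection{The reflection local system}\label{local} $ $

Let $n\ge2$. Equation (\ref{tt}) is unchanged by a rotation of $u$, so after renumbering we may assume that $u$ lies in the convex domain
\[
\cC=\{u\in\C^n \mid \Re u_1<\dots<\Re u_n\}.
\]
Let $S$ be real and upper triangular, with $1$ on the diagonal. Let $\eps_1,\dots,\eps_n$ be the standard basis of $\C^n$, and put
\[
B=S+S^t,\qquad \de_j=B\eps_j,\qquad r_j=I-\de_j\eps_j^t .
\]
Then $r_j^2=I$. The space $L=B\C^n$ has the nondegenerate symmetric bilinear form $(Bv,Bw)=v^tBw$. We have $(\de_i,\de_j)=B_{ij}$, and $r_jv=v-(v,\de_j)\de_j$ for $v\in L$.

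Let $X=\C-\{u_1,\dots,u_n\}$, with coordinate $z$. Let $\ell_j$ be the vertical half-line going up from $u_j$, and let $X_-=\C-\bigcup\ell_j$. Define $X_+$ in the same way using the half-lines going down. Then $X=X_+\cup X_-$, and $X_+\cap X_-$ is the union of the strips
\[
\Pi_l=\{\Re u_l<\Re z<\Re u_{l+1}\},\qquad 0\le l\le n,
\]
where $\Pi_0$ and $\Pi_n$ are half-planes.

We denote by $\cV$ the local system on $X$ obtained from the constant system $\C^n$ on $X_-$ by gluing across $\ell_j$ with $r_j$, and by $\cL$ the subsystem with fibre $L$. The same letters denote the corresponding flat bundles.

Let $C_l$ be the matrix formed by the first $l$ columns of $S$ and the last $n-l$ columns of $-S^t$. By inspection,
\begin{equation}\label{C}
\eps_l^tC_l=\eps_l^t,\qquad \eps_l^tC_{l-1}=-\eps_l^t,\qquad C_l=C_{l-1}+\de_l\eps_l^t=r_lC_{l-1}.
\end{equation}
Hence every $C_l$ is invertible, and the monodromy of $\cV$ at infinity is $r_n\cdots r_1=-SS^{-t}$ or its inverse.

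Join $i$ to $j$ whenever $B_{ij}\ne0$. The connected components of this graph give an orthogonal decomposition $\cL=\bigoplus\cL_c$. Each $\cL_c$ is irreducible: a nonzero invariant subspace is not orthogonal to all the $\de_j$, so it contains one of them, and then all those in the component.

\subsection{Variations of Hodge structure}\label{vhs} $ $

By a {\em variation} we mean a polarized complex variation of Hodge structure. This is an orthogonal sum $E=\bigoplus_{p\in\Z}E^p$ of Hermitian bundles, with a flat connection of the form
\[
\nabla_z=D'+\theta,\qquad \nabla_{\bar z}=D''+\theta^*,
\]
where $D'dz+D''d\bar z$ is a unitary connection preserving each $E^p$, and $\theta E^p\subseteq E^{p-1}$. Flatness means that
\begin{equation}\label{hitchin}
[D'',\theta]=0,\qquad [D',\theta^*]=0,\qquad [D',D'']+[\theta,\theta^*]=0.
\end{equation}
We write $v^p$ for the component of $v$ in $E^p$. The Hermitian form $\sum(-1)^p\langle v^p,w^p\rangle$, called the polarization, is flat. The subbundles $F^p=\bigoplus_{q\ge p}E^q$ are holomorphic, and $\nabla_zF^p\subseteq F^{p-1}$.

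We shall use the following known facts about variations of finite rank on $X$.

\smallskip
\no(H1) The local system is semisimple. Each irreducible summand carries a variation, whose decomposition is unique up to a shift of the index $p$. In particular every subquotient carries a variation (\cite{De}, 1.11--1.13; \cite{LL}, Proposition 4.1.4).

\smallskip
\no(H2) On a sector at a puncture with local coordinate $t$, the norm of a flat section is bounded by a power of $|\log|t||$. The $F^p$ extend to subbundles of Deligne's extension. A variation on a punctured disk with trivial monodromy extends to the disk (\cite{Sc}, and \cite{SS} for complex variations).

\smallskip
\no(H3) If the local system is irreducible and more than one $E^p$ is nonzero, then the smallest nonzero $F^p$ has positive parabolic degree (\cite{Si}; \cite{LL}, Lemma 4.1.5).

\subsection{Behaviour at the points $u_j$} $ $

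\begin{lemma}\label{normal}
If $\cL$ carries a variation, then it carries one which is a direct sum of variations on the $\cL_c$ and has the following properties.

(1) $\overline{E^p}=E^{-p}$.

(2) Near $u_j$, flat sections have bounded norm, and $|\de_j^p|=O(|z-u_j|^{|p|-\hf})$ for $p\ne0$.

(3) For $p\ge1$, $F^p$ has a holomorphic frame near $u_j$ whose limit at $u_j$ consists of linearly independent vectors of $L$.
\end{lemma}

\begin{proof}
By (H1) we may assume that $\cL$ is irreducible. By Schur's lemma the polarization is a real multiple of $(v,\bar w)$. The subbundles $\overline{E^{-p}}$ define a second variation, so (H1) gives $\overline{E^p}=E^{a-p}$ for some integer $a$.

Put $z=u_j+t^2$. Sections of $\cL$ are then functions $\si(t)\in L$ with $\si(-t)=r_j\si(t)$; we call these equivariant. By (H2) the variation extends to $t=0$, so flat sections are bounded, and each $E^p(0)$ is invariant under $r_j$. The $(-1)$-eigenspace of $r_j$ is spanned by the real vector $\de_j$. Hence $\de_j\in E^p(0)$ for some $p$, and $2p=a$. After a shift we have (1), and $\de_j\in E^0(0)$ for every $j$.

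Let $p\ge1$. As $\de_j\notin F^p(0)$, the reflection $r_j$ is the identity on $F^p(0)$. Replacing each member $\si$ of a holomorphic frame of $F^p$ by $\hf(\si(t)+r_j\si(-t))$, we obtain (3).

We claim that $(\si,\de_j)=O(t^{2p-1})$ for every equivariant section $\si$ of $F^p$ which is holomorphic at $t=0$. For $p=1$ this holds because $(\si,\de_j)$ is odd. If $\si$ lies in $F^{p+1}$, then $\si_t$ lies in $F^p$ and $\si_t(-t)=-r_j\si_t(t)$, so $\si_t(0)=0$. Thus $\si_t/t$ is a holomorphic equivariant section of $F^p$, and the claim follows by induction and integration.

The polarization is nondegenerate on $F^p(0)$, so the claim shows that the component of $\de_j$ in $F^p$ is $O(t^{2p-1})$. This proves (2) for $p>0$, and conjugation gives it for $p<0$.
\end{proof}

\section{The Riemann-Hilbert problem}\label{rh}

\subsection{Formulation} $ $

Let $e(\ze,x)=\exp x(\ze^{-1}U+\ze\bar U)$, and define a jump function on the real line by
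\[
G=eSe^{-1}\quad(\ze>0),\qquad G=eS^te^{-1}\quad(\ze<0).
\]

\no{\bf Riemann-Hilbert problem:} {\em Find invertible matrix functions $Y_+,Y_-$, holomorphic on the upper and lower half-planes and continuous on their closures in the Riemann sphere, such that $Y_+=Y_-G$ on $\R$ and $Y_\pm(\infty)=I$.}

\smallskip
The real version of problem (3) of \cite{GIL2} takes this form after a permutation and a linear change of $\ze$, with $u$ the vertices of a square.

Since $u\in\cC$, the function $G$ is a smooth loop on $\R\cup\infty$ of determinant $1$. It equals $I$ to infinite order at $0$ and $\infty$, and tends to $I$ with all derivatives as $x\to\infty$. The standard theory (Chapter 3 of \cite{FIKN}) therefore applies. The solution is unique, is smooth up to the boundary, and depends smoothly on $x$. It exists for large $x$, and tends uniformly to $I$ as $x\to\infty$.

For a given $x$, the Vanishing Lemma says that a solution exists unless there is a nonzero row vector $y_\pm$, holomorphic on the half-planes and smooth on their closures, with
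\begin{equation}\label{homog}
y_+=y_-G,\qquad |y_\pm(\ze)|\le c/(1+|\ze|).
\end{equation}

\subsection{Relation with the tt* equations} $ $

Suppose that the problem is solvable for $x>x_0$, and put $H=Y(0,x)$. We have $G(-1/\bar\ze)^*=G(\ze)=G(-\ze)^t$. By uniqueness,
\[
Y(-1/\bar\ze)^*\,(H^*)^{-1}\,Y(\ze)=I,\qquad Y(-\ze)^tY(\ze)=I,
\]
so $H=H^*$ and $H^tH=I$. As $H$ is invertible and tends to $I$, it is positive definite.

The function $\Psi=Ye$ has constant jumps. Expanding its logarithmic derivatives at $0$ and $\infty$, we find
\begin{equation}\label{lax0}
\ze\Psi_\ze=(-x\ze^{-1}V+A+x\ze\bar U)\Psi,\qquad
x\Psi_x=(x\ze^{-1}V+A+x\ze\bar U)\Psi,
\end{equation}
where $V=HUH^{-1}$ and $A=\hf xH_xH^{-1}$. The compatibility condition is (\ref{tt}).

Conversely, if $H$ extends to a solution of (\ref{tt}) on $(0,\infty)$, then (\ref{lax0}) extends $Y_\pm$ to all $x>0$, with the same jump relation. We have
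\begin{align*}
xY_x-\ze Y_\ze&=2x\ze^{-1}(VY-YU),\\
xY_x+\ze Y_\ze&=2AY+2x\ze[\bar U,Y].
\end{align*}
Integrating these along their characteristics shows that $Y$ still tends to $I$ at $\ze=\infty$ and to $H$ at $\ze=0$. Thus {\em $(u,S)$ is global if and only if the Riemann-Hilbert problem is solvable for all $x>0$.}

It will be convenient to use a unitary gauge. Put $s=\log x$, and from now on write a prime on a function for $d/ds$. Let $g$ solve $g'=-gA$, with $g^*g=H^{-1}$ at one point and hence everywhere. Put $\Phi=g\Psi$, $W=xgVg^{-1}$ and $Q=gAg^{-1}$. Then $Q=Q^*$, the eigenvalues of $W$ are the $xu_j$, and
\begin{gather}
\ze\Phi_\ze=(-\ze^{-1}W+Q+\ze W^*)\Phi,\qquad \Phi'=(\ze^{-1}W+\ze W^*)\Phi,\label{lax}\\
W'=W+[Q,W],\qquad Q'=2[W,W^*].\label{WQ}
\end{gather}
As $x\to\infty$, both $g$ and $g^{-1}$ are bounded, so $W=O(x)$.

\subsection{An integral transform} $ $

Fix $x$. Let $y_\pm$ be matrix functions with $n$ columns, holomorphic on the half-planes, bounded, continuous up to $\R$, and satisfying $y_+=y_-G$. For $k\in\Z+\hf$ and $z\in X_\pm$, let $\hat y^\pm_k(z)$ be the matrix whose $j$-th column is
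\begin{equation}\label{transform}
\hat y^\pm_{k,j}(z)=\int_{\arg\ze=\vartheta}y_\pm(\ze)\eps_j\,
\exp\!\big(-x\ze^{-1}(z-u_j)-x\ze(\bar z-\bar u_j)\big)\,\ze^{k-1}d\ze .
\end{equation}
The integral runs from $0$ to $\infty$, and $\vartheta$ is any angle with $\pm\vartheta\in[0,\pi]$ and $\Re((z-u_j)e^{-\ii\vartheta})>0$. These angles form a nonempty interval, and by Cauchy's theorem the choice does not matter.

\begin{lemma}\label{trans}
(1) On $\Pi_l$ we have $\hat y_k^+=\hat y_k^-C_l$. The rows of $\hat y_k^-$ extend to smooth sections of the dual bundle $\cV^*$ on $X$; we denote the extension by $\hat y_k$.

(2) $\partial_z\hat y_k=-x\hat y_{k-1}$ and $\partial_{\bar z}\hat y_k=-x\hat y_{k+1}$. Hence $\hat y_k$ is real analytic.

(3) If $v\in\C^n$ and $\hat y^-_kv=0$ on $\Pi_n$ for some $k$, then $y_-ev=0$.
\end{lemma}

\begin{proof}
(1) For the columns $j\le l$, take $\vartheta=0$ and use $y_+e=y_-eS$. Only columns $i\le j$ of $y_-$ occur, and $\vartheta=0$ is admissible for these. For $j>l$, take $\vartheta=\pm\pi$ and use $y_+e=y_-eS^t$. Only columns $i\ge j$ occur, and the two values of $\ze^k$ differ in sign. This gives the formula. Since $\hat y_k^+$ is smooth across $\ell_l-\{u_l\}$, it follows from (\ref{C}) that the two continuations of $\hat y_k^-$ there differ by right multiplication by $r_l$.

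(2) Differentiate under the integral sign. Analyticity follows from the elliptic equation $\partial_z\partial_{\bar z}\hat y_k=x^2\hat y_k$.

(3) On $\Pi_n$ we may take $\vartheta=0$ for all columns. For fixed $\Re z$, the function $\hat y_k^-v$ of $\Im z$ is then the Fourier transform, in the variable $x(\ze-\ze^{-1})$, of $y_-ev$ times a positive function. So $y_-ev$ vanishes for $\ze>0$, and hence identically.
\end{proof}

\section{Solvability of the Riemann-Hilbert problem for all $x>0$}\label{vanishing}

In \cite{GIL2} the Vanishing Lemma is applied using positivity of $G+G^*$. We replace this by a maximum principle on $X$.

\begin{proposition}\label{suff}
If $\cL$ carries a variation, then $(u,S)$ is global.
\end{proposition}

\begin{proof}
Choose the variation as in Lemma \ref{normal}. Fix $x>0$, and let $y$ satisfy (\ref{homog}). We must show that $y=0$. Since $Br_j^t=r_jB$, Lemma \ref{trans} shows that
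\[
f_k=B\hat y_k^{\,t}=\textstyle\sum_j\hat y^-_{k,j}\,\de_j
\]
is a smooth section of $\cL$, with $\nabla_zf_k=-xf_{k-1}$ and $\nabla_{\bar z}f_k=-xf_{k+1}$. We regroup the Hodge components by putting
\[
\phi_\nu=\textstyle\sum_pf^{\,p}_{p+\nu+\hf}\quad(\nu\in\Z),\qquad \Theta=\theta+x.
\]
Taking components in the equations for $f_k$, we obtain
\begin{equation}\label{dirac}
D'\phi_\nu=-\Theta\phi_{\nu-1},\qquad D''\phi_\nu=-\Theta^*\phi_{\nu+1}.
\end{equation}
By (\ref{hitchin}) we have $D''D'\phi_0=\Theta\Theta^*\phi_0$ and $D'D''\phi_0=\Theta^*\Theta\phi_0$. Therefore
\[
\partial_z\partial_{\bar z}|\phi_0|^2=|D'\phi_0|^2+|D''\phi_0|^2+|\Theta\phi_0|^2+|\Theta^*\phi_0|^2\ge0 .
\]

For large $z$ with $\pm\Im z\ge0$ we use $\hat y^\pm_k$, with $\vartheta=\arg z$. This shows that $f_k$ decays exponentially in flat frames. By (H2), $|\phi_0|\to0$ as $z\to\infty$.

For $z$ near $u_j$ with $\pm\Im(z-u_j)\ge0$ we again use $\hat y_k^\pm$. Its entries other than the $j$-th are smooth at $u_j$. By (\ref{C}), the $j$-th entry contributes $\hat y^\pm_{k,j}\de_j$ to $f_k$, up to sign. With $r=|z-u_j|$ and $\vartheta=\arg(z-u_j)$, we have
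\[
|\hat y^\pm_{p+\hf,j}|\le c\int_0^\infty e^{-xr(\rho+1/\rho)}\,\frac{\rho^{p-\hf}}{1+\rho}\,d\rho=
\begin{cases}O(1)&\text{if }p=0,\\ O(r^{\hf-|p|})&\text{if }p\ne0.\end{cases}
\]
By Lemma \ref{normal} (2), $|\phi_0|$ is bounded near $u_j$.

Thus $|\phi_0|^2$ extends to a subharmonic function on $\C$ which tends to zero at infinity, and so $\phi_0=0$. As $\theta$ is nilpotent, $\Theta$ is invertible, and (\ref{dirac}) gives $\phi_\nu=0$ for all $\nu$. Hence all $f_k$ vanish, and $y_-eB=0$ by Lemma \ref{trans} (3).

The jump relation now reads $y_+e=y_-eS$ for $\ze>0$ and $y_+e=-y_-eS$ for $\ze<0$. Suppose that $y\ne0$, and let $j$ be the first index for which the entry $y_{-,j}$ is not identically zero. Since $S$ is upper triangular, $y_{+,j}^2=y_{-,j}^2$ on $\R$. These squares therefore form an entire function which vanishes at infinity. This is a contradiction.
\end{proof}

\section{The variation of Hodge structure of a global solution}\label{necessity}

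In this section we assume that $(u,S)$ is global. For each $x$ we shall construct a variation of infinite rank on $X$. A part of finite rank will split off as $x\to0$, and will have $\cL$ as a subquotient.

By Lemma \ref{bounded} of the Appendix, $W$ and $Q$ are bounded for $s\le0$. We fix an integer $M\ge1+\sup_{s\le0}\|Q\|$. Throughout, $k\in\Z+\hf$ and $p\in\Z$.

\subsection{Hermitian metrics on $\cV$} $ $

Let $K_k=g\hat Y_k$, a bundle map from $\cV$ to $\C^n$. Let $Z=W-xzI$, which is invertible for $z\in X$. Equations (\ref{WQ}) hold with $Z$ in place of $W$, and so do equations (\ref{lax}) if $\Phi$ is replaced by
\[
\tilde\Phi=\Phi\exp(-x\ze^{-1}z-x\ze\bar z).
\]
Integration against $\ze^{k-1}d\ze$ gives
\begin{equation}\label{bessel}
ZK_{k-1}-Z^*K_{k+1}=(Q+k)K_k,\qquad ZK_{k-1}+Z^*K_{k+1}=K_k'.
\end{equation}
If $J_k$ is any solution of (\ref{bessel}), then
\[
J_k'=(Q+k)J_k+2Z^*J_{k+1}=-(Q+k)J_k+2ZJ_{k-1}.
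\]
Using this for both $J$ and $K$, together with $Z'=Z+[Q,Z]$, we obtain
\begin{equation}\label{green}
(K_{k+1}^*ZJ_k)'=2K_k^*Z^*ZJ_k+2K_{k+1}^*ZZ^*J_{k+1}=(K_k^*Z^*J_{k+1})'.
\end{equation}

\begin{lemma}\label{positive}
Each $K_k$ is invertible, and
\[
h_p=-K_{p+\hf}^*ZK_{p-\hf}=-K_{p-\hf}^*Z^*K_{p+\hf}
\]
is a positive definite Hermitian form on $\cV$ which decreases with $s$.
\end{lemma}

\begin{proof}
For fixed $z$, $K_k$ decays exponentially as $x\to\infty$. By (\ref{green}), both expressions for $h_p$ satisfy
\begin{equation}\label{hint}
v^*h_pv=2\int_s^\infty\big(|ZK_{p-\hf}v|^2+|Z^*K_{p+\hf}v|^2\big)\,ds .
\end{equation}
If this vanishes at a point $z$, then $K_kv=0$ there for all $k$, by (\ref{bessel}). Extend $v$ to a flat section on the universal cover. By Lemma \ref{trans} (2), $K_kv$ is real analytic and vanishes to infinite order at $z$, so it vanishes identically. Lemma \ref{trans} (3) then gives $v=0$. Hence $h_p>0$, and so $K_{p\pm\hf}$ are invertible.
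\end{proof}

\subsection{A variation of infinite rank} $ $

The following construction is a Darboux transformation, of the kind familiar from the nonabelian Toda lattice (\cite{MS}). Fix $s$, let $\cV_p$ be the bundle $\cV$ with the metric $h_p$, and put
\[
\alpha_k=xK_k^{-1}K_{k-1}=-K_k^{-1}\partial_zK_k,\qquad
\beta_k=xK_k^{-1}K_{k+1}=-K_k^{-1}\partial_{\bar z}K_k .
\]
For a sequence $w=(w_p)$ of sections of the $\cV_p$, define
\begin{equation}\label{conn}
\begin{aligned}
(\nabla_zw)_p&=(\partial_z-\alpha_{p+\hf})w_p+\alpha_{p-\hf}w_{p-1},\\
(\nabla_{\bar z}w)_p&=(\partial_{\bar z}-\beta_{p-\hf})w_p+\beta_{p+\hf}w_{p+1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{infinite}
With $E^{-p}=\cV_p$, this is a variation. Its field $\theta$ consists of the maps $\alpha_k:\cV_{k-\hf}\to\cV_{k+\hf}$. On sequences of finite support, the map $w\mapsto\sum w_p\in\cV$ commutes with the connections.
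\end{lemma}

\begin{proof}
Consider sequences $\chi=(\chi_k)$ of functions with values in $\C^n$, and the operators which send $\chi$ to $(\partial_z\chi_k+x\chi_{k-1})$ and to $(\partial_{\bar z}\chi_k+x\chi_{k+1})$. These two operators commute. The surjective map
\[
w_p=K_{p-\hf}^{-1}\chi_{p-\hf}-K_{p+\hf}^{-1}\chi_{p+\hf}
\]
carries them to (\ref{conn}), so (\ref{conn}) is flat.

The second expression for $h_p$ gives $\partial_zh_p=-\beta_{p-\hf}^*h_p-h_p\alpha_{p+\hf}$, which says that the diagonal part of (\ref{conn}) is unitary. The first gives
\[
h_{k+\hf}\alpha_k=-xK_{k+1}^*ZK_{k-1}=\beta_k^*h_{k-\hf},
\]
so $\beta_k$ is the adjoint of $\alpha_k$. The last assertion follows by summing (\ref{conn}) over $p$.
\end{proof}

\subsection{Estimates as $x\to0$} $ $

Let $\rho_k=\tr(\alpha_k\beta_k)$, the square of the Hilbert-Schmidt norm of $\alpha_k$.

\begin{lemma}\label{estimates}
(1) Each $\rho_k$ is bounded for $s\le0$. If $|k|>M$ then $\rho_k\to0$ as $s\to-\infty$. Both statements hold locally uniformly on $X$.

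(2) If $|p|>M$ and $s\le0$, then $h_p(s)\ge e^{-2s}h_p(0)$.

(3) For fixed $z$ and $s\le0$, $K_k^{-1}\to0$ faster than exponentially as $|k|\to\infty$. In particular $\sum_p\|h_p^{-1}\|<\infty$.
\end{lemma}

\begin{proof}
Fix $k$, and put
\[
P=-Z^*K_{k+1}K_k^{-1},\quad N=-ZK_{k-1}K_k^{-1},\quad R=P+N,\quad T=xZ^{-1}.
\]
Then $h_{k+\hf}=K_k^*PK_k$ and $h_{k-\hf}=K_k^*NK_k$, so $P,N>0$. By (\ref{bessel}), $P-N=Q+k$ and $K_k'=-RK_k$. In particular, for $s\le0$, we have $P\ge I$ if $k>M$ and $N\ge I$ if $k<-M$. Formula (\ref{hint}) gives
\begin{equation}\label{hprime}
h_{k+\hf}'=-2K_k^*(Z^*Z+P^2)K_k,\qquad h_{k-\hf}'=-2K_k^*(N^2+ZZ^*)K_k .
\end{equation}
Thus $h_p'\le-2h_p$ for $|p|>M$, which proves (2).

We have $K_{k+1}^{-1}=-K_k^{-1}P^{-1}Z^*$ and $K_{k-1}^{-1}=-K_k^{-1}N^{-1}Z$. As $P\ge k-M$ and $N\ge-k-M$, this proves (3).

For (1), we deduce from (\ref{hprime}) and (\ref{WQ}) that
\[
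P'=PN+NP-2Z^*Z,\quad N'=PN+NP-2ZZ^*,\quad T'=[P-N,T].
\]
Adding the first two equations gives
\[
R'=R^2-(Q+k)^2-2Z^*Z-2ZZ^*.
\]
So $(\tr R)'\ge\frac1n(\tr R)^2-c$ for $s\le0$ and $z$ in a compact set. Once $\tr R$ exceeds $\sqrt{nc}$ it continues to increase up to $s=0$. Hence $\tr R\le\max\{\sqrt{nc},\tr R(0)\}$.

Now $\rho_k=\tr(PTNT^*)$. On differentiating, the terms containing $PN+NP$ cancel, and we obtain
\[
\rho_k'=2\tr(P^2TNT^*)+2\tr(PTN^2T^*)-2x^2\tr R .
\]
The first two terms are nonnegative. Thus $\rho_k'\ge-c_1e^{2s}$, and $\rho_k(s)\le\rho_k(0)+c_1$. If $|k|>M$, one of these two terms is at least $2\rho_k$. Then $(e^{-2s}\rho_k)'\ge-c_1$, and $\rho_k(s)\le e^{2s}(\rho_k(0)+c_1|s|)$.
\end{proof}

\subsection{A formula for $S+S^t$} $ $

Fix a base point $z_0\in\Pi_n$. The next identity will prevent $\cL$ from disappearing in the limit.

\begin{lemma}\label{sum}
There is a matrix $\Omega$, independent of $s$, such that
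\[
B=\textstyle\sum_{p\in\Z}(-1)^p\,h_p^{-1}\,\Omega
\]
at $z_0$ for all $s\le0$.
\end{lemma}

\begin{proof}
Let $J_k=\int\tilde\Phi_+\ze^{k-1}d\ze$, taken along the path which runs from $0$ to $1$, once anticlockwise around the unit circle, and back to $0$. Here $\tilde\Phi_+$ is continued analytically. The jump relations give $\tilde\Phi_+(\ze)=\tilde\Phi_-(\ze)S$ and $\tilde\Phi_+(e^{2\pi\ii}\ze)=\tilde\Phi_-(\ze)S^t$. Therefore
\[
J_k=\Big(\int_0^1\tilde\Phi_-\ze^{k-1}d\ze\Big)B+\int_{|\ze|=1}\tilde\Phi_+\ze^{k-1}d\ze .
\]
As $z_0\in\Pi_n$, the function $\tilde\Phi_-$ decays exponentially at both ends of the positive axis, and $K_k=\int_0^\infty\tilde\Phi_-\ze^{k-1}d\ze$. It follows that $J_k$ satisfies (\ref{bessel}), that $J_k$ is bounded as $k\to+\infty$, and that $J_k-K_kB$ is bounded as $k\to-\infty$. By Lemma \ref{estimates} (3), $K_k^{-1}J_k$ tends to $0$ and to $B$ in these two limits. Hence $B=\sum_pw_p$, where
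\[
w_p=K_{p-\hf}^{-1}J_{p-\hf}-K_{p+\hf}^{-1}J_{p+\hf}.
\]
On the other hand,
\[
h_pw_p=K_{p-\hf}^*Z^*J_{p+\hf}-K_{p+\hf}^*ZJ_{p-\hf}.
\]
This is independent of $s$ by (\ref{green}). By the first equation of (\ref{bessel}) it changes sign when $p$ is replaced by $p+1$. We take $\Omega=h_0w_0$.
\end{proof}

\subsection{The limit} $ $

We can now prove the criterion.

\begin{theorem}\label{main}
Let $u\in\cC$, and let $S$ be any real unipotent upper triangular matrix. The following are equivalent:

(i) the solution $H$ of (\ref{tt}) is smooth on $(0,\infty)$,

(ii) the Riemann-Hilbert problem is solvable for all $x>0$,

(iii) $\cL$ carries a polarized complex variation of Hodge structure.
\end{theorem}

\begin{proof}
By section \ref{rh} and Proposition \ref{suff}, it remains to prove that (ii) implies (iii).

Let $E_s=\bigoplus_{|p|\le M}\cV_p$, with the connection obtained from (\ref{conn}) by orthogonal projection. The form $\bigoplus(-1)^ph_p$ is parallel. Let $\pi_p$ be the projection onto $\cV_p$, and define $\Sigma:E_s\to\cV$ by $\Sigma w=\sum w_p$. The following hold as $s\to-\infty$, locally uniformly on $X$, for the metric $\bigoplus h_p$ on $E_s$ and any fixed metric on $\cV$.

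\smallskip
(a) The field $\theta$ is bounded, by Lemma \ref{estimates} (1). Hence so are the covariant derivatives of the $\pi_p$.

(b) The curvature tends to zero. Indeed, by (\ref{hitchin}) it consists only of the omitted terms, which are bounded by $\rho_{\pm(M+\hf)}$.

(c) $\Sigma$ is bounded and its covariant derivative tends to zero. Indeed, $h_p(s)\ge h_p(0)$ for all $p$, and by Lemma \ref{infinite} the derivative consists only of the omitted maps $\alpha_{M+\hf}$ and $\beta_{-M-\hf}$.

\smallskip
Pull everything back to the universal cover of $X$, a disk with centre over $z_0$. Trivialize $E_s$ by parallel transport along the radii, starting from orthonormal bases of the $\cV_p$ at the centre. In this frame $\bigoplus(-1)^ph_p$ is a fixed matrix. By (a), the metric is locally uniformly equivalent to the standard one. By (b), the connection matrix tends to zero locally uniformly, since in this gauge it is a radial integral of the curvature.

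By the Arzel\`a-Ascoli theorem, the $\pi_p$, the map $\Sigma$ and the matrices of the deck transformations converge locally uniformly along some sequence $s\to-\infty$. The limits of $\Sigma$ and of the deck transformations are constant. So we obtain a local system $E$ on $X$ with a flat Hermitian form, a morphism $\Sigma:E\to\cV$, and a locally Lipschitz orthogonal decomposition $E=\bigoplus E^p$, with the form of sign $(-1)^p$ on $E^p$.

The derivatives of the $\pi_p$ converge weakly. Hence the conditions $\partial_zE^p\subseteq E^p\oplus E^{p-1}$ and $\partial_{\bar z}E^p\subseteq E^p\oplus E^{p+1}$ hold almost everywhere in the limit. Each $F^p$ is then a Lipschitz solution of the Cauchy-Riemann equations, so it is holomorphic, and $E^p=F^p\cap(F^{p+1})^\perp$ is smooth. Thus $E$ is a variation.

Finally, for $v\in\C^n$ consider the vector
\[
w(s)=\big((-1)^ph_p^{-1}\Omega v\big)_{|p|\le M}
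\]
in the fibre of $E_s$ at $z_0$. Its squared norm $\sum_{|p|\le M}(\Omega v)^*h_p^{-1}\Omega v$ is bounded for $s\le0$, by Lemma \ref{positive}. By Lemma \ref{sum} and Lemma \ref{estimates} (2),(3), we have $\Sigma w(s)=Bv+O(e^{2s})$. Passing to a convergent subsequence, we see that the image of $\Sigma:E\to\cV$ contains $Bv$. Hence $\cL$ is a subquotient of $E$, and (H1) gives (iii).
\end{proof}

\section{Monodromy criteria for global solutions}\label{criteria}

\subsection{Positivity of $S+S^t$} $ $

Let $\cE$ be Deligne's extension of $\cL$ to a holomorphic bundle on the Riemann sphere, with exponents $0$ or $\hf$ at $u_j$, and with exponents of real part in $(0,1]$ at $\infty$ (in the coordinate $1/z$). Its global sections are the holomorphic sections of $\cL$ which, in flat frames on sectors, are bounded at each $u_j$ and tend to zero at infinity.

\begin{lemma}\label{section}
If $(u,S)$ is global and $B$ is not positive semidefinite, then $H^0(\cE)\ne0$.
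\end{lemma}

\begin{proof}
By Theorem \ref{main} we may choose a variation as in Lemma \ref{normal}. On some $\cL_c$ the form $(v,\bar w)$ is indefinite, and hence so is the polarization. Thus more than one $E^p$ is nonzero there, and by Lemma \ref{normal} (1) the smallest nonzero $F^p$ of $\cL_c$ has $p\ge1$. By (H2) it extends to a subbundle $\cF$ of $\cE$.

The parabolic degree of $\cF$ is $\deg\cF$ plus the sum of the weights induced on its fibres at the punctures by the filtration by exponents. These weights are $0$ at $u_j$, by Lemma \ref{normal} (3), and at most $1$ at $\infty$. So (H3) gives $\deg\cF+\rk\cF>0$, and $\cF$ has a nonzero section by the Riemann-Roch theorem.
\end{proof}

\begin{theorem}\label{generic}
(a) Fix $S$. If $S+S^t\ge0$, then $(u,S)$ is global for all $u\in\cC$. Otherwise the set of $u$ for which $(u,S)$ is global is contained in a proper complex analytic subset of $\cC$.

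(b) Fix $u\in\cC$. The set of $S$ for which $(u,S)$ is global is the union of the set $S+S^t\ge0$ and a set of measure zero. Its interior is the set $S+S^t>0$.
\end{theorem}

\begin{proof}
We use Grauert's theorems for a holomorphic family of bundles on the sphere. The locus where $H^0\ne0$ is analytic, and on the dense open set where $\dim H^0$ is minimal every section extends holomorphically to nearby parameters.

\smallskip
(a) If $B\ge0$ then $\cL$ is unitary, so it is a variation with $E=E^0$, and Theorem \ref{main} applies. (This case is the result of \cite{HSa}.)

The bundles $\cE$ form a holomorphic family over $\cC$. By Lemma \ref{section}, it suffices to show that $H^0(\cE)=0$ at a point $u$ where the dimension is minimal. Let $\si$ be a section there, extended to nearby $u$. Near $z=u_j$ we have
\[
\si=\tau_j+b_j\,(z-u_j)^{\hf}\,\de_j,\qquad(\tau_j,\de_j)=0,
\]
with $\tau_j$ and $b_j$ holomorphic in $(z,u)$. The function $(\partial_z\si,\partial_{u_j}\si)$ of $z$ is single-valued, because the $r_i$ are orthogonal and independent of $u$. It is holomorphic at $u_i$ for $i\ne j$. At $u_j$ it has at most a simple pole, with residue $-\hf b_j(u_j)^2$, and at infinity it is $o(1/z)$. By the residue theorem, $b_j(u_j)=0$ for every $j$.

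Consequently $\partial_z$ maps $H^0(\cE)$ to itself. It is nilpotent on this finite-dimensional space, as it raises the order of vanishing at infinity. It is also injective, as a nonzero flat section does not tend to zero in a flat frame. Hence $H^0(\cE)=0$.

\smallskip
(b) Suppose that the global $S$ for which $B$ is not positive semidefinite do not form a null set. After discarding a proper algebraic subset, we may assume that all $B_{ij}\ne0$, that $\det B\ne0$, and that $SS^{-t}$ has distinct eigenvalues. These lie on the unit circle (Lemma \ref{bounded}), and differ from $-1$ because $\det B\neq0$.

Choose such a matrix near which the set is still not null, and let $S$ vary in a small {\em complex} neighbourhood of it. Then $\cL$ is irreducible of rank $n$, its exponents $\lambda_1,\dots,\lambda_n$ at infinity have distinct real parts in $(0,1)$, and $\cE$ varies holomorphically. The real points of a proper analytic subset form a null set. So, by Lemma \ref{section}, $H^0(\cE)\ne0$ throughout the neighbourhood. Fix a point $S$ where the dimension is minimal.

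Let $\mathcal M$ be the $\C[z]$-module of sections of $\cE$ which are allowed a pole at infinity. A nonzero element has the form $z^{-\mu}(v+o(1))$ at infinity, where $\mu\in\lambda_a+\Z$ for some $a$ and $v$ is a corresponding eigenvector of the monodromy. For each $a$, choose such an element $\si_a$ with $d_a=\Re\mu$ as large as possible. By repeatedly subtracting leading terms we see that $\si_1,\dots,\si_n$ generate $\mathcal M$, so they form a frame of $\cE$ over $\C$. The $d_a$ are distinct. Let $d>0$ be the largest, and let $\si\in H^0(\cE)$ be the corresponding section.

We claim that $r_j\eta_j=\eta_j$, where
\[
\eta_j=\int_{\ell_j}\si\wedge\partial_z\si\,dz\in\Lambda^2L
\]
is computed with the values of $\si$ on the left of $\ell_j$. To see this, take $\xi\in\mathfrak{so}(L)$ and replace $\de_j$ by $e^{\varepsilon\xi}\de_j$, keeping the quadratic space and the other $\de_i$ fixed. This amounts to a deformation of $S$, so $\si$ deforms with it. Let a dot denote the derivative at $\varepsilon=0$. The function $(\partial_z\si,\dot\si)$ is holomorphic on $X_-$. It is $O(|z-u_i|^{-\hf})$ at each $u_i$, and $O(|z|^{-1-d})$ at infinity. Its only jump is across $\ell_j$, and equals
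\[
(\partial_z\si,r_j\dot r_j\si)=(\partial_z\si,(r_j\xi r_j-\xi)\si).
\]
By Cauchy's theorem the integral of this along $\ell_j$ is zero. Since $\xi$ is arbitrary and $\mathfrak{so}(L)$ is dual to $\Lambda^2L$, the claim follows.

By the claim, a primitive $\tau$ of $\si\wedge\partial_z\si$ on $X_-$ has the same limit at infinity on the two sides of each $\ell_j$. We may therefore normalize it to vanish at infinity in all directions. Its values on the two sides of $\ell_j$ then differ by $r_j$. So $\tau$ is a holomorphic section of $\Lambda^2\cL$, bounded at the $u_j$, and $\tau=O(|z|^{-2d})$.

As only one exponent of $\cE$ at $u_j$ is nonzero, $\tau$ is a section of $\Lambda^2\cE$ over $\C$. Thus
\[
\tau=\textstyle\sum_{a<b}q_{ab}\,\si_a\wedge\si_b
\]
with polynomials $q_{ab}$. The leading coefficients of the $\si_a\wedge\si_b$ are linearly independent, so $q_{ab}=O(|z|^{d_a+d_b-2d})$. This exponent is negative, and hence $\tau=0$. But then $\si\wedge\partial_z\si=0$, so $\si$ spans a flat line, contrary to irreducibility.

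This proves the first statement of (b). It follows that the interior of the global set lies in the closed set $B\ge0$. If $B\ge0$ is singular, then $B+\varepsilon(B-2I)$ has a negative eigenvalue for every $\varepsilon>0$. So the interior is the set $B>0$.
\end{proof}

\subsection{The case $n=3$} $ $

We use two classical facts about conformal metrics of curvature $-1$ (\cite{Hei}). An isolated singularity is a cone point or a cusp, the latter being counted as angle $0$. On the sphere, a metric with prescribed angles $\gamma_i$ at prescribed points exists if and only if its Gauss-Bonnet area $\sum(2\pi-\gamma_i)-4\pi$ is positive, and it is then unique.

Let $u\in\cC$ and $0\le\gamma<\pi$. Take the metric with angle $\pi$ at $u_1,u_2,u_3$ and angle $\gamma$ at $\infty$. Develop $X_-$ into the hyperbolic plane, and let $a_j(\gamma)$ be the image of $u_j$.

\begin{theorem}\label{three}
Let $n=3$. Then $(u,S)$ is global if and only if either $S+S^t\ge0$, or
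\begin{equation}\label{cosh}
S_{ij}=2\kappa_i\kappa_j\cosh\operatorname{dist}(a_i(\gamma),a_j(\gamma))\qquad(i<j)
\end{equation}
for some $\gamma\in[0,\pi)$ and some signs $\kappa_i=\pm1$.
\end{theorem}

\begin{proof}
Realize the hyperbolic plane as one sheet of $(v,v)=2$ in a real quadratic space of signature $(1,2)$, so that $(v,w)=2\cosh\operatorname{dist}(v,w)$. To a point $v$ attach the line $E^0=\C v$ and the two isotropic lines $E^{\pm1}$ in $v^\perp$. A map to the hyperbolic plane defines a variation exactly when $\partial_zv\in E^{-1}$, that is, when it is holomorphic for the orientation given by the labelling of these lines. The reflection in $\pm v$ is minus the half-turn about $v$, so the two act in the same way on these decompositions.

Suppose that (\ref{cosh}) holds. The developing map changes by the half-turn about $a_j$ across $\ell_j$. So it defines a variation on the local system glued by the reflections in the vectors $\kappa_ja_j$. These vectors have Gram matrix $B$, so $\cL$ is their span modulo its radical. By (H1) and Theorem \ref{main}, $(u,S)$ is global. The case $B\ge0$ is contained in Theorem \ref{generic}.

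Conversely, suppose that $(u,S)$ is global and $B$ is not positive semidefinite. As in the proof of Lemma \ref{section}, some $\cL_c$ has $E^{\pm p}\ne0$ with $p\ge1$. It also has $E^0\ne0$, by Lemma \ref{normal} (2). Thus $\cL$ is irreducible of rank $3$, which forces $p=1$ and $\theta\ne0$, and the signature is $(1,2)$. The real line $E^0$ therefore gives a nonconstant equivariant holomorphic map to the hyperbolic plane.

This map takes $u_j$ to $\pm\de_j$. In a disk model centred there, it is an odd holomorphic function of $(z-u_j)^{\hf}$. It has finitely many branch points, since $\theta$ is meromorphic at the punctures by (H2). So the induced metric has angles $\pi+2\pi m_j$ at the $u_j$, angles $2\pi+2\pi m_b$ at the branch points $b$, and some angle $\gamma\ge0$ at $\infty$, where the $m$'s are nonnegative integers. Its area is
\[
\textstyle\pi-\gamma-2\pi\big(\sum m_j+\sum m_b\big)>0 .
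\]
Hence all the $m$'s vanish and $\gamma<\pi$. By uniqueness of the metric, we may take $\de_j=\kappa_ja_j(\gamma)$, and this gives (\ref{cosh}).
\end{proof}

\begin{remark}
(1) The product of the three half-turns is the holonomy at $\infty$. Taking its trace, we see that the matrices (\ref{cosh}) satisfy
\[
S_{12}^2+S_{13}^2+S_{23}^2-S_{12}S_{13}S_{23}=2-2\cos\gamma .
\]
Every point of this cubic surface satisfies (**). For given $u$, however, at most four of its points outside the region (*) are global. For $\gamma=0$ it is the Markov cubic.

\no(2) Theorem \ref{main} also explains why (**) suffices in the presence of cyclic symmetry. Suppose that $\cL$ is irreducible, and is isomorphic to its pull-back by a rotation which permutes the $u_j$ cyclically. Then it descends to a sphere with three punctures, with a reflection at one of them. Such a local system is hypergeometric, hence rigid (\cite{BH}). An irreducible rigid local system whose local monodromies have eigenvalues on the unit circle carries a variation (\cite{Si}, section 8).
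\end{remark}

\section{Appendix: Behaviour of global solutions at zero}

We prove the estimate used in section \ref{necessity}. The argument also gives a short proof of the necessity of (**).

\begin{lemma}\label{bounded}
If $(u,S)$ is global, then $W\to0$ and $Q$ converges as $s\to-\infty$. The eigenvalues of $SS^{-t}$ lie on the unit circle.
\end{lemma}

\begin{proof}
Write $|W|^2=\tr WW^*$ and $\varphi=\log|W|^2$. From (\ref{WQ}) we obtain
\[
(|W|^2)''=4|W'|^2+4|[W,W^*]|^2 .
\]
The Cauchy-Schwarz inequality then gives $\varphi''\ge4|[W,W^*]|^2/|W|^2$, so $\varphi$ is convex. Henrici's inequality \cite{Hen} states that
\[
0\le|W|^2-\textstyle\sum_j|\mu_j|^2\le\sqrt{(n^3-n)/12}\;\,|[W,W^*]|
\]
for any matrix $W$ with eigenvalues $\mu_j$. Here $\mu_j=xu_j$, so for some $c>0$ we have
\begin{equation}\label{liouville}
\varphi''\ge c\,(e^\varphi-2e^{2s}|U|^2).
\end{equation}

If $\varphi'$ were negative somewhere, convexity would give $\varphi\to+\infty$ as $s\to-\infty$. We would eventually have $\varphi''\ge\hf ce^\varphi$, which forces $\varphi$ to become infinite at a finite value of $s$. Hence $\varphi'\ge0$, and $\int_{-\infty}^0\varphi''ds\le\varphi'(0)$. By (\ref{liouville}), $|W|^2$ is integrable on $(-\infty,0]$. Being monotone, it tends to zero. By (\ref{WQ}), $Q'$ is integrable too, so $Q$ tends to a Hermitian matrix $m$.

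For every $s$, the monodromy of the first equation of (\ref{lax}) around $|\ze|=1$ is conjugate to $S^{-1}S^t$, the transpose of $SS^{-t}$. It tends to $e^{2\pi\ii m}$ as $s\to-\infty$. So $SS^{-t}$ has the same characteristic polynomial as this unitary matrix.
\end{proof}

\end{document}
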